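\documentclass[twocolumn,nofootinbib,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Sharp Bounds on Holographic Fidelity Susceptibility at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a holographic theory in $d$ spatial dimensions deformed by a relevant operator of dimension
$\Delta$, we compare the fidelity susceptibility at finite coupling with the volume lost by the
maximal time slice in the fully back reacted geometry. Both are cutoff independent for
$(d+1)/2<\Delta<(d+2)/2$. In this range, and for $d\geq 2$, we show that the susceptibility with
respect to the logarithm of the mass scale is less than $d^2/2\pi$ times the decrease of the
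holographic complexity. This holds for every monotonic flow of Einstein gravity with one scalar
and a nonpositive potential. If the beta function is concave there is also a lower bound, whose
constant depends only on $\Delta$. Both constants are optimal, so the proposed equality of the two
quantities must be replaced by these inequalities. With a cutoff, the upper bound extends to all
relevant operators with $\Delta>(d+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Several notions of quantum information theory have acquired a geometric meaning through
gauge/gravity duality. Entanglement entropy is computed by an area \cite{Ryu}, and complexity is
conjectured to be computed by the volume of a maximal time slice \cite{Susskind}. The same volume
has been linked to fidelity \cite{Miyaji}, and it is this link that we examine here.

Take a conformal field theory in $d+1$ dimensions and add $\lambda\int d^dx\,{\cal O}$ to its
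Hamiltonian, where ${\cal O}$ has dimension $\Delta$. The overlap of neighboring ground states,
\be
{\cal F}=|\langle\Psi(\lambda+\delta\lambda)|\Psi(\lambda)\rangle|
=1-G_\lambda\,\delta\lambda^2+\cdots ,
\ee
defines the fidelity susceptibility $G_\lambda$ \cite{Gu}. On the gravity side one has the
holographic complexity $\cC={\rm Vol}/8\pi G_NL$ of the maximal slice.

Alishahiha and Faraji Astaneh \cite{AF} proposed that for a relevant operator the susceptibility is
given by the change $\delta\cC$ caused by the back reaction of the dual scalar. They showed that at
order $\lambda^2$ both quantities diverge with the cutoff as $\epsilon^{-(2\Delta-d-2)}$, and
logarithmically when $\Delta=(d+2)/2$. This comparison does not reach the finite terms, which
depend on the whole geometry. In particular it gives no test in the range
\be\label{window}
\frac{d+1}{2}<\Delta<\frac{d+2}{2},
\ee
where there is no divergence and both quantities are physical.

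The susceptibility at a conformal point has been computed holographically in
\cite{Bak,Trivella,BakTrivella}. For marginal operators, Moosa and Shehzad \cite{Moosa} found that
its subleading divergences disagree with those of the volume, and Belin, Lewkowycz and S\'arosi
\cite{Belin} expressed it as a symplectic flux. Tsuchiya and Yamashiro \cite{TY1,TY2} related an
information metric, at second order in the source, to the back reaction on a codimension two
surface. At finite coupling, Sood and Kruczenski \cite{Sood} showed that the volume decreases away
from the critical point and contains a universal nonanalytic term. We know of no relation between
$G_\lambda$ and $\delta\cC$ at finite coupling.

The aim of this letter is to establish one. Let $\alpha=d+1-\Delta$ and $\nu=\Delta-(d+1)/2$. The
coupling sets a mass scale $M=\lambda^{1/\alpha}$, and the susceptibility with respect to $\log M$
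is $\cG=\alpha^2\lambda^2G_\lambda$. For $d\geq2$ and $\Delta$ in the range \eqref{window} we shall
prove that
\be\label{main}
c(\nu)\;\leq\;\cR\equiv\frac{2\pi}{d^2}\,\frac{\cG}{|\delta\cC|}\;<\;1 .
\ee
The upper bound holds for all flows described in section two, however strong the back reaction.
The lower bound holds when the beta function is concave, with $c(\nu)$ given in \eqref{cnu}.
Neither constant can be improved.

Section two collects known material. The new results are the upper bound in section three, the
lower bound and the optimality of the constants in section four, and the extensions to
$\Delta\geq(d+2)/2$ in section five. We work throughout with classical gravity in the bulk.

\section{Review of background geometry and fluctuations}

We use the Euclidean action
\be
I=-\frac{1}{16\pi G_N}\int d^{d+2}x\sqrt{G}\Big(R-\frac12(\p\Phi)^2-V(\Phi)\Big),
\ee
where $L^2V=-d(d+1)+\frac12\alpha(\alpha-d-1)\Phi^2+\cdots$ and $0<\alpha<(d+1)/2$. The higher
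terms of the potential are arbitrary. The ground state at coupling $\lambda>0$ is dual to a domain
wall
\be
ds^2=\frac{L^2}{u^2}\left(\ell(u)^2du^2+d\tau^2+d\vec x^{\,2}\right),\quad \Phi=\Phi(u),
\ee
with $0<u<\infty$. In terms of the beta function $\beta=u\Phi'$, the Einstein equations read
\be\label{eom}
\frac{u\ell'}{\ell}=-\frac{\beta^2}{2d},\qquad
V=-\frac{d(d+1)-\beta^2/2}{L^2\ell^2},
\ee
and they imply the scalar equation. Near the boundary $\beta\simeq\alpha\lambda u^\alpha$ and
$\ell=1-O(u^{2\alpha})$. The decrease of $\ell$ is the holographic $c$-theorem \cite{FGPW}.

We assume that $\beta>0$ and $V\leq0$ along the flow. Then $\beta^2\leq 2d(d+1)$ and $0<\ell<1$.
This covers monotonic flows to an infrared fixed point, as well as singular flows that satisfy a
slightly stronger form of Gubser's criterion \cite{Gubser}. Conversely, any smooth $\beta(u)$ with
these properties that equals $\alpha\lambda u^\alpha$ near $u=0$ determines $\Phi(u)$, $\ell(u)$ and
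a potential of the above form through \eqref{eom}.

The scalar fluctuation is simplest in the gauge $\delta\Phi=0$, in which the metric along the
boundary directions is multiplied by $e^{2\zeta}$. Once the constraints are solved, the quadratic
action for $\zeta(\tau,u)$ is \cite{AFT,Maldacena,Casini}
\be\label{I2}
I_2=\frac{\cN}{2}\int d\tau\,du\;v\left(\frac{(\p_u\zeta)^2}{\ell^2}+(\p_\tau\zeta)^2\right),
\ee
up to local boundary terms. Here
\be\label{vdef}
v=\frac{\beta^2\ell}{u^d}=-\frac{2d\,\ell'}{u^{d-1}},\qquad
\cN=\frac{V_dL^d}{16\pi G_N},
\ee
and $V_d$ is the spatial volume. Equation \eqref{I2} is Eq.~(3.10) of \cite{Casini} in our
conventions. Near the boundary
\be
v\simeq\alpha^2\lambda^2u^p,\qquad p=2\alpha-d=1-2\nu ,
\ee
so the range \eqref{window} is $0<p<1$. We stay in this range until section five.

The boundary value $\zeta_0(\tau)$ is a local rescaling of lengths, equivalent to a source
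$\delta\lambda=\alpha\lambda\zeta_0$. The on-shell action is
$\frac{\cN}{2}\int\frac{d\omega}{2\pi}K(\omega)|\zeta_0(\omega)|^2$, with
\be\label{K}
K(\omega)=\min_{f(0)=1}\int_0^\infty du\;v\left(\frac{f'^2}{\ell^2}+\omega^2f^2\right).
\ee
No choice is involved in the infrared. By \eqref{eom}, $\ell\geq{\rm const}\cdot u^{-d-1}$ at large
$u$, so $\int^\infty du\,\ell^2/v$ diverges. A solution whose flux $vf'/\ell^2$ stays away from
zero therefore has infinite action, and the minimizer in \eqref{K} is the only solution with
$f(0)=1$ and finite action. Hence the connected correlator of $\int d^dx\,{\cal O}$ at frequency
$\omega$ is $-\cN K(\omega)/\alpha^2\lambda^2$, up to a polynomial in $\omega^2$.

\section{Volume deficit and fidelity}

In this section we express both quantities through the weight $v$ and derive the upper bound.

The geometry is static, so the maximal slice lies at constant time and
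$\cC=2\cN\int du\,\ell/u^{d+1}$. Subtracting the AdS value and integrating by parts gives
\be\label{dC}
\delta\cC=-2\cN\int_0^\infty du\,\frac{1-\ell}{u^{d+1}}=-\frac{\cN}{d^2}\,\cJ,
\ee
where
\be
\cJ=\int_0^\infty\frac{du}{u}\,v .
\ee
The integrals converge because $2\alpha>d$. For the same reason it makes no difference whether the
two geometries are cut off at equal $u$ or at equal Fefferman--Graham coordinate.

For the susceptibility, write the connected correlator of $\int d^dx\,{\cal O}$ as
$\int d\sigma(E)\,e^{-E|\tau|}$. Perturbation theory in $\delta\lambda$ gives
$G_\lambda=\frac12\int d\sigma/E^2$ \cite{You,Venuti}. Up to a constant, the Fourier transform of
the correlator is $-D(\omega)$, where
\be
D(\omega)=\int d\sigma(E)\,\frac{2\omega^2}{E(E^2+\omega^2)} .
\ee
It follows that $G_\lambda=\frac{1}{2\pi}\int_0^\infty d\omega\,D/\omega^2$.

The functions $D$ and $\cN K/\alpha^2\lambda^2$ differ at most by a polynomial in $\omega^2$. Both
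vanish at $\omega=0$ and grow more slowly than $\omega^2$. For $K$ this is seen from \eqref{K} by
taking $f=1$ at small $\omega$, and $f$ supported near the boundary at large $\omega$. The
polynomial is therefore zero, and
\be\label{G}
\cG=\frac{\cN}{2\pi}\,\cE,\qquad \cE=\int_0^\infty\frac{d\omega}{\omega^2}\,K(\omega).
\ee
Comparing with \eqref{dC}, we have $\cR=\cE/\cJ$.

By dimensional analysis $G_\lambda\propto\lambda^{d/\alpha-2}$, which diverges as $\lambda\to0$. In
the range \eqref{window} there is thus no expansion around the conformal point, and the whole flow
is needed.

To bound $\cE$ we insert $f=e^{-\omega y(u)}$ in \eqref{K}, where $y$ is any positive function with
$y(0)=0$. The frequency integral is elementary and yields
\be\label{trial}
\cE\leq\int_0^\infty du\,\frac{v}{2y}\left(1+\frac{y'^2}{\ell^2}\right).
\ee
The obvious choice is the conformal coordinate, $y'=\ell$. It is not good enough, since then $y<u$
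and the right hand side exceeds $\cJ$. We take instead
\be\label{xdef}
y=\frac{u}{x},\qquad u x'=(1-\ell^2)\,x,\qquad x(0)=1 .
\ee
Then $y'=\ell^2/x$, and \eqref{trial} becomes
\be\label{trial2}
\cE\leq\int_0^\infty du\,\frac{v}{2u}\left(x+\frac{\ell^2}{x}\right).
\ee

The integrand may be larger or smaller than $v/u$, but the difference is a total derivative plus a
term of definite sign. To see this, define
\be
B(\ell,x)=\frac{\ell x}{2}+\frac{n}{2x}-\ell,\qquad n=\frac{2+\ell^3}{3},
\ee
so that $\p_\ell B=\frac12(x+\ell^2/x)-1$. Using \eqref{vdef} and \eqref{xdef} one finds
\be\label{identity}
\frac{v}{2u}\Big(x+\frac{\ell^2}{x}\Big)-\frac{v}{u}
=-2d\left[\Big(\frac{B}{u^d}\Big)'+\frac{Q}{u^{d+1}}\right],
\ee
where $Q=d\,B-(1-\ell^2)\,x\,\p_xB$. Explicitly,
\be
Q=(d-1+\ell^2)\frac{\ell x}{2}+(d+1-\ell^2)\frac{n}{2x}-d\,\ell .
\ee
The inequality of arithmetic and geometric means removes $x$:
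\begin{align}
B&\geq\sqrt{\ell n}-\ell,\nonumber\\
Q&\geq\sqrt{\big[d^2-(1-\ell^2)^2\big]\,\ell n}-d\,\ell .\label{amgm}
\end{align}
Since $n-\ell=(1-\ell)^2(2+\ell)/3$, we have $B\geq0$. The bound on $Q$ is positive exactly when
$d^2(n-\ell)>(1-\ell^2)^2n$, that is, when
\be
d^2(2+\ell)>(1+\ell)^2(2+\ell^3).
\ee
This is true for $d\geq2$ and $0<\ell<1$, because $(1+\ell)^2<4$ and $\ell^3<\ell$.

We now integrate \eqref{identity} from $u=\epsilon$ and drop the boundary term at large $u$, which
is not positive. The result is
\begin{align}\label{key}
\int_\epsilon^\infty\! du\,\frac{v}{2u}\Big(x+\frac{\ell^2}{x}\Big)
\leq{}&\int_\epsilon^\infty\frac{du}{u}\,v+\frac{2d\,B|_{u=\epsilon}}{\epsilon^d}\nonumber\\
&-2d\int_\epsilon^\infty\frac{du\,Q}{u^{d+1}} .
\end{align}
The function $B$ and its first derivatives vanish at $\ell=x=1$. Hence $B=O(u^{4\alpha})$, and the
boundary term disappears as $\epsilon\to0$. With \eqref{trial2} and $Q>0$ we conclude that
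$\cE<\cJ$, or
\be\label{upper}
\cG<\frac{d^2}{2\pi}\,|\delta\cC|\qquad(d\geq2).
\ee

For $d=1$ the same argument gives a weaker constant. One has $(2-\ell^2)n\geq1$, since this is
equivalent to $1-\ell^5\geq2\ell^2(1-\ell)$. Then \eqref{amgm} gives
$Q\geq\ell^{3/2}-\ell\geq-(1-\ell)/2$. By \eqref{dC} the last term of \eqref{key} is at most
$\cJ/2$, so $\cR\leq3/2$.

\section{Lower bound and optimal constants}

Let $\hat K[v]$ and $\hat\cE[v]$ denote \eqref{K} and \eqref{G} with the explicit factor
$1/\ell^2$ omitted. Since $\ell<1$, we have $K\geq\hat K[v]$.

Write $v=u^ph(u)$, so that $h=\beta^2\ell/u^{2\alpha}$ runs from $\alpha^2\lambda^2$ at the boundary
to zero in the infrared. By \eqref{eom}, $h$ is nonincreasing if and only if
\be\label{cond}
\frac{d\beta}{d\Phi}\leq\alpha+\frac{\beta^2}{4d}.
\ee
This holds whenever $\beta(\Phi)$ is concave, since its slope at the origin is $\alpha$. In terms
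of the superpotential $W(\Phi)=1/\ell$ one has $\beta=2d\,W_\Phi/W$, and another sufficient
condition is $W_{\Phi\Phi}/W\leq W_{\Phi\Phi}(0)$.

Assuming \eqref{cond}, we can write $h(u)=\int_u^\infty d\mu(a)$ with a positive measure $\mu$.
The weight $v$ is then a superposition of hard wall weights $u^p\,\theta(a-u)$. Minimizing each
term separately can only lower the result, so
\be\label{super}
K(\omega)\geq\int d\mu(a)\,k_a(\omega),
\ee
where $k_a$ is the minimum of $\int_0^adu\,u^p(f'^2+\omega^2f^2)$ with $f(0)=1$. The minimizer obeys
$f'(a)=0$ and is
\be\label{bessel}
f=\Gamma(1-\nu)\Big(\frac{\omega u}{2}\Big)^{\nu}
\big[I_{-\nu}(\omega u)-q(a\omega)I_\nu(\omega u)\big],
\ee
with $q(t)=I_{1-\nu}(t)/I_{\nu-1}(t)$. Evaluating $-u^pf'$ at $u=0$ gives
\be
k_a=b_\nu\,\omega^{2\nu}q(a\omega),\qquad b_\nu=2^{1-2\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)} .
\ee
It follows that $\int_0^\infty d\omega\,k_a/\omega^2=c(\nu)\,a^p/p$, where
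\be\label{cnu}
c(\nu)=(1-2\nu)\,b_\nu\int_0^\infty dt\;t^{2\nu-2}\,\frac{I_{1-\nu}(t)}{I_{\nu-1}(t)} .
\ee
On the other hand $\cJ=\int d\mu\,a^p/p$. Integrating \eqref{super} over frequencies, we obtain for
every $d\geq1$
\be\label{lower}
\cG\geq c(\nu)\,\frac{d^2}{2\pi}\,|\delta\cC| .
\ee

A second estimate gives a simple bound on $c(\nu)$ and will be used below. It is the classical
length--area argument \cite{Ahlfors}. Let $f_\omega$ be the minimizer for $\hat K[v]$, and set
\be
\zeta(\tau,u)=\frac1\pi\int_0^\infty\frac{d\omega}{\omega}\,\sin(\omega\tau)\,f_\omega(u).
\ee
By the maximum principle $f_\omega$ is positive and decreases with $\omega$. The integral therefore
converges uniformly away from $\tau=0$, and $\zeta\to\pm\frac12$ on the two halves of the boundary.
Parseval's identity gives $\hat\cE=\pi\int d\tau\,du\,v\,|\nabla\zeta|^2$.

Introduce polar coordinates $(r,\vartheta)$ in the $(\tau,u)$ half plane and keep only the angular
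derivative. Since $\zeta$ changes by one along each semicircle, the Cauchy--Schwarz inequality gives
\be\label{arcs}
\hat\cE[v]\geq\pi\int_0^\infty\frac{dr}{r}
\left[\int_0^\pi\frac{d\vartheta}{v(r\sin\vartheta)}\right]^{-1}.
\ee
For the hard wall weight this yields
\be\label{cbounds}
\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{\Gamma(\nu)}\leq c(\nu)<1 .
\ee
The second inequality comes from the trial function $e^{-\omega u}$, which gives $\hat\cE\leq\cJ$
for any weight and is not the minimizer \eqref{bessel}. Thus $c(1/4)>0.59$, and $c(\nu)\to1$ as
$\Delta\to(d+2)/2$.

It remains to show that the constants are optimal at each fixed $\Delta$. Given a smooth profile
$\hat v(u)>0$ that equals $u^p$ near the boundary and decays as $u^{-s}$ with $s>d$, consider the
flow with $\beta^2=\kappa^2u^d\hat v$. For small $\kappa$ it satisfies our assumptions and ends at an
infrared fixed point. As $\kappa\to0$ we have $\ell\to1$ uniformly, so that
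\be
\cR\to\hat\cR=\hat\cE[\hat v]\Big/\int_0^\infty\frac{du}{u}\,\hat v .
\ee
We choose
\be\label{family}
\hat v=\begin{cases}
u^p & u<1,\\
1 & 1\leq u\leq T,\\
(u/T)^{-s} & u>T .
\end{cases}
\ee
The slope $d\beta/d\Phi$ takes the decreasing values $\alpha$, $d/2$ and $(d-s)/2$, so $\beta$ is
concave. The corners can be rounded, preserving concavity, with an arbitrarily small uniform change
of $\log\hat v$. This changes $\hat\cR$ by an arbitrarily small amount.

First let $T\to\infty$ at fixed $s$. For $1<r<T$, the inequality
$\sin\vartheta\geq2\vartheta/\pi$ on $[0,\pi/2]$ gives
\be
\int_0^\pi\frac{d\vartheta}{\hat v(r\sin\vartheta)}\leq\pi+\frac{\pi}{(1-p)\,r}.
\ee
By \eqref{arcs}, $\hat\cE\geq\log T-O(1)$, while $\int du\,\hat v/u=\log T+1/p+1/s$. Hence
$\hat\cR\to1$, and the constant in \eqref{upper} is optimal.

Next let $T=1$ and $s\to\infty$. As a trial function we use \eqref{bessel} with $a=1$, continued as
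a constant for $u>1$. This gives
\be
\hat K\leq k_1+\frac{\omega^2f(1)^2}{s-1},\qquad
f(1)=\frac{(\omega/2)^{\nu-1}}{\Gamma(\nu)I_{\nu-1}(\omega)} .
\ee
Since $f(1)$ decays exponentially with $\omega$, we get $\hat\cE\leq c(\nu)/p+O(1/s)$. The
denominator of $\hat\cR$ is $1/p+1/s$. Hence $\hat\cR\to c(\nu)$, and the constant in \eqref{lower}
is optimal as well.

Finally, a condition such as \eqref{cond} is needed for any lower bound. For large $H$, take
$\hat v=u^p$ for $u\leq1$ and $\hat v\leq Hu^{-s}$ for $u>1$, with equality for $u\geq2$. In
\eqref{trial} with $\ell=1$, choose $y=u+Yu^2$ for $u\leq1$ and $y=1+Y$ beyond. Then
\be
\hat\cE\leq\frac{5+4Y}{2p}+\frac{H}{2(s-1)(1+Y)},
\ee
whereas $\int du\,\hat v/u\geq2^{-s}H/s$. Setting $Y=\sqrt H$ gives $\hat\cR=O(H^{-1/2})$, which can
be made as small as we wish.

\section{Operators of higher dimension}

For $\Delta\geq(d+2)/2$ both quantities diverge, and a regulator has to be specified. We place the
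boundary at $u=\epsilon$ in both geometries, so that the induced metrics agree. Let $K_\epsilon$ be
the minimum \eqref{K} taken over $u\geq\epsilon$ with $f(\epsilon)=1$. We also smooth the step in
the coupling to the profile $\pi^{-1}\arctan(\tau/\epsilon)$, which amounts to defining
\be
\cG_\epsilon=\frac{\cN}{2\pi}\int_0^\infty\frac{d\omega}{\omega^2}\,
e^{-2\epsilon\omega}K_\epsilon(\omega).
\ee
The integration by parts in \eqref{dC} now leaves a boundary term,
\be
|\delta\cC_\epsilon|=\frac{\cN}{d^2}\left[\int_\epsilon^\infty\frac{du}{u}\,v
+\frac{2d\,(1-\ell(\epsilon))}{\epsilon^d}\right].
\ee
Take $f=e^{-\omega(y-\epsilon)}$, with $y$ as in \eqref{xdef} but with $x(\epsilon)=1$. Then
$2\pi\cG_\epsilon/\cN$ is bounded by the left hand side of \eqref{key}. Moreover
$B(\ell,1)=(1-\ell)^2(2+\ell)/6\leq1-\ell$. Therefore
\be\label{cutoff}
\cG_\epsilon<\frac{d^2}{2\pi}\,|\delta\cC_\epsilon|
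\ee
for $d\geq2$, every $\epsilon>0$ and all $(d+1)/2<\Delta<d+1$. The divergences found in \cite{AF}
are the leading terms of the two sides as $\epsilon\to0$.

At $\Delta=(d+2)/2$, where $p=0$, both bounds survive as bounds on the finite remainder. Here we
return to the kernel \eqref{K} and set
\be
\cE_\Lambda=\int_0^\Lambda\frac{d\omega}{\omega^2}K,\qquad
\cJ_\epsilon=\int_\epsilon^\infty\frac{du}{u}\,v ,
\ee
with $2\Lambda\epsilon=e^{-\gamma}$ and $\gamma$ Euler's constant.

The frequency cutoff inserts a factor $1-e^{-2\Lambda y}$ in \eqref{trial2}. As $\epsilon\to0$ this
factor can be replaced by $\theta(u-\epsilon)$, because
\be
\int_0^\infty\frac{dt}{t}\left[1-e^{-t}-\theta(t-e^{-\gamma})\right]=0 .
\ee
The boundary term in \eqref{key} still vanishes, so $\cE_\Lambda\leq\cJ_\epsilon+o(1)$ for $d\geq2$.

If \eqref{cond} holds we may also use \eqref{super}, now with $k_a=\omega\tanh a\omega$. One has
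$\int_0^\Lambda d\omega\,k_a/\omega^2=\log(4e^\gamma\Lambda a/\pi)+o(1)$, and this exceeds
$\log(a/\epsilon)$ by $\log(2/\pi)+o(1)$. Since $\mu$ has total mass $\alpha^2\lambda^2$, we find
\be\label{logcase}
-\log\frac\pi2\;\leq\;\frac{\cE_\Lambda-\cJ_\epsilon}{\alpha^2\lambda^2}\;\leq\;0
\ee
up to terms that vanish with $\epsilon$. In particular the two logarithms agree with exactly the
constant of \eqref{upper}.

A fully back reacted example provides a check. For $d=2$ and $L^2V=-4-2\cosh\Phi$ one has
$\Delta=2$, and there is a flow with
\be
u=\sinh z,\qquad \Phi=2z,\qquad \ell=1/\cosh z .
\ee
Its beta function $\beta=2\tanh(\Phi/2)$ is concave, and $\alpha\lambda=2$. With
$k=\sqrt{1+\omega^2}$, the minimizer is $f=(\cosh z+k^{-1}\sinh z)e^{-kz}$, which gives
$K=4\omega^2/k$. Thus $\cE_\Lambda\simeq4\log2\Lambda$ and
$\cJ_\epsilon\simeq4[\log(2/\epsilon)-1]$. The ratio in \eqref{logcase} equals
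$1-\gamma-\log2\approx-0.27$, which lies between $-\log(\pi/2)\approx-0.45$ and zero.

The lower bound also controls the universal finite terms for $1/2<\nu<1$, provided the leading
divergence is the only one. These terms are
\begin{align}
\cE_{\rm fin}&=\int_0^\infty\frac{d\omega}{\omega^2}
\left(K-\alpha^2\lambda^2b_\nu\,\omega^{2\nu}\right),\nonumber\\
\cJ_{\rm fin}&=\int_0^\infty\frac{du}{u}\left(v-\alpha^2\lambda^2u^p\right).
\end{align}
Under \eqref{cond}, equations \eqref{super} and \eqref{bessel} remain valid and
$\cJ_{\rm fin}=\int d\mu\,a^p/p$. Subtracting $\alpha^2\lambda^2b_\nu\,\omega^{2\nu}$ from both sides
of \eqref{super} and integrating gives
\be\label{finite}
\cE_{\rm fin}\geq c(\nu)\,\cJ_{\rm fin},
\ee
where $c(\nu)$ is now defined by \eqref{cnu} with the ratio of Bessel functions $q$ replaced by
$q-1$.

\section{Discussions}

We have compared fidelity susceptibility with the change of volume along complete holographic
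flows. For $d\geq2$ and each $\Delta$ in the range \eqref{window}, the ratio $\cR$ has supremum one,
and
\be
\inf\cR=\begin{cases}
c(\nu) & \text{for concave }\beta(\Phi),\\
0 & \text{for general flows.}
\end{cases}
\ee
No constant depending only on $d$ and $\Delta$ can therefore turn the proposal of \cite{AF} into an
equality at finite coupling. This conclusion involves no cutoff, in contrast to the mismatch of
divergences found for marginal operators in \cite{Moosa}.

A precise version of the proposal does hold. The volume deficit always bounds the susceptibility
from above. For concave beta functions it determines the susceptibility to within the factor
$c(\nu)$, and this factor tends to one as $\Delta\to(d+2)/2$. Since $\cG$ and $\delta\cC$ both scale
as $\lambda^{d/\alpha}$, equation \eqref{main} is a bound on a ratio of critical amplitudes. It
relates the nonanalytic term of \cite{Sood} to a two point function of the field theory.

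The reason for the relation is that the Einstein equation \eqref{eom} makes the same weight $v$
appear in the volume deficit and in the action of the fluctuation. A related mechanism lies behind
the sum rule of \cite{Casini}, which concerns the $\omega^2$ term of $K$ and the area term of
entanglement entropy. The susceptibility involves $K$ at all frequencies, and here one finds
inequalities in place of an identity.

Several questions remain open. For $d=1$ we have proved only $\cR\leq3/2$, and we do not know the
best constant. For $\Delta>(d+2)/2$ the bound \eqref{cutoff} depends on the regulator, and our bound
\eqref{finite} on the universal term is one sided. We have not treated several scalars, Lifshitz
scaling, or the overlap of ground states at widely separated couplings. The proof of \eqref{upper}
uses only one trial function and the first equation in \eqref{eom}, so it may extend to stable
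flows with several scalars.

\begin{thebibliography}{99}

\bibitem{Ryu}
S.~Ryu and T.~Takayanagi,
``Holographic derivation of entanglement entropy from AdS/CFT,''
Phys.\ Rev.\ Lett.\ {\bf 96}, 181602 (2006) [hep-th/0603001].

\bibitem{Susskind}
L.~Susskind, ``Computational Complexity and Black Hole Horizons,'' arXiv:1402.5674 [hep-th].

\bibitem{Miyaji}
M.~Miyaji, T.~Numasawa, N.~Shiba, T.~Takayanagi and K.~Watanabe,
``Gravity Dual of Quantum Information Metric,'' arXiv:1507.07555 [hep-th].

\bibitem{Gu}
S.-J.~Gu, ``Fidelity approach to quantum phase transitions,''
Int.\ J.\ Mod.\ Phys.\ B {\bf 24}, 4371 (2010) [arXiv:0811.3127 [quant-ph]].

\bibitem{AF}
M.~Alishahiha and A.~Faraji Astaneh, ``Holographic Fidelity Susceptibility,''
arXiv:1705.01834 [hep-th].

\bibitem{Bak}
D.~Bak, ``Information metric and Euclidean Janus correspondence,'' arXiv:1512.04735 [hep-th].

\bibitem{Trivella}
A.~Trivella, ``Holographic Computations of the Quantum Information Metric,''
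arXiv:1607.06519 [hep-th].

\bibitem{BakTrivella}
D.~Bak and A.~Trivella, ``Quantum Information Metric on $\mathbb{R}\times S^{d-1}$,''
JHEP {\bf 1709}, 086 (2017) [arXiv:1707.05366 [hep-th]].

\bibitem{Moosa}
M.~Moosa and I.~Shehzad, ``Is volume the holographic dual of fidelity susceptibility?,''
arXiv:1809.10169 [hep-th].

\bibitem{Belin}
A.~Belin, A.~Lewkowycz and G.~S\'arosi,
``Complexity and the bulk volume, a new York time story,'' arXiv:1811.03097 [hep-th].

\bibitem{TY1}
A.~Tsuchiya and K.~Yamashiro, ``Information geometry encoded in bulk geometry,''
arXiv:2002.11365 [hep-th].

\bibitem{TY2}
A.~Tsuchiya and K.~Yamashiro,
``A geometrical representation of the quantum information metric in the gauge/gravity
correspondence,'' arXiv:2110.13429 [hep-th].

\bibitem{Sood}
U.~Sood and M.~Kruczenski, ``Non-analyticity in Holographic Complexity near Critical points,''
arXiv:2211.00212 [hep-th].

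\bibitem{FGPW}
D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch and N.~P.~Warner,
``Renormalization group flows from holography: supersymmetry and a c-theorem,''
Adv.\ Theor.\ Math.\ Phys.\ {\bf 3}, 363 (1999) [hep-th/9904017].

\bibitem{Gubser}
S.~S.~Gubser, ``Curvature singularities: The good, the bad, and the naked,''
Adv.\ Theor.\ Math.\ Phys.\ {\bf 4}, 679 (2000) [hep-th/0002160].

\bibitem{AFT}
G.~Arutyunov, S.~Frolov and S.~Theisen,
``A note on gravity-scalar fluctuations in holographic RG flow geometries,'' hep-th/0003116.

\bibitem{Maldacena}
J.~M.~Maldacena,
``Non-Gaussian features of primordial fluctuations in single field inflationary models,''
JHEP {\bf 0305}, 013 (2003) [astro-ph/0210603].

\bibitem{Casini}
H.~Casini, E.~Test\'e and G.~Torroba,
``Holographic RG flows, entanglement entropy and the sum rule,'' arXiv:1510.02103 [hep-th].

\bibitem{You}
W.-L.~You, Y.-W.~Li and S.-J.~Gu,
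``Fidelity, dynamic structure factor, and susceptibility in critical phenomena,''
Phys.\ Rev.\ E {\bf 76}, 022101 (2007).

\bibitem{Venuti}
L.~Campos Venuti and P.~Zanardi, ``Quantum critical scaling of the geometric tensors,''
Phys.\ Rev.\ Lett.\ {\bf 99}, 095701 (2007).

\bibitem{Ahlfors}
L.~V.~Ahlfors, {\it Conformal Invariants: Topics in Geometric Function Theory}
(McGraw-Hill, New York, 1973), Chap.~4.

\end{thebibliography}
\end{document}
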